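\documentclass[11pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{mydef}{Definition}[section]
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{lem}[mydef]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[mydef]{Remark}
\newtheorem{ex}[mydef]{Example}
\newtheorem*{notations}{Notations}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\et}{\acute{e}t}

\title{A short proof of the comparison theorem for special and $\ell$-Galois special subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kreutz proved that the conditions of being special, absolutely special and $\ell$-Galois special agree for weakly non-factor subvarieties in the base of a smooth projective family.
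We give a short proof of this theorem.
Its Hodge-theoretic part consists of restricting cohomology classes from a total space to a fiber and taking an orthogonal projection.
The argument applies directly to singular subvarieties and uses no period maps.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Three algebraic groups act on the cohomology of a smooth projective variety defined over a finitely generated subfield of $\C$:
\begin{enumerate}[(i)]
\item the Mumford-Tate group, which comes from the Hodge tensors;
\item the absolute Mumford-Tate group, which comes from the absolute Hodge tensors;
\item the $\ell$-adic algebraic Galois group, which comes from the Galois action.
\end{enumerate}
Deligne's conjecture on absolute Hodge classes and the Mumford-Tate conjecture predict that they are essentially the same group.
This note concerns a consequence of that prediction for families which is known unconditionally.

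\subsection*{The comparison theorem}

Fix a finitely generated field $K\subset\C$ and a smooth projective family $f:\mathcal{X}\to S$ defined over $K$, where $\mathcal{X}$ and $S$ are smooth irreducible quasi-projective complex varieties.
Let $\V$ be $R^kf_*\Q$ or its primitive part.
Each subvariety $Z\subset S$ carries generic versions $G_Z$, $G_Z^{AH}$, $G_{\ell,Z}$ of the three groups, as well as an algebraic monodromy group $H_Z$ (Definition \ref{groups}).

\begin{mydef}[\cite{KOU}, \cite{Kr}]\label{special}
Let $Z\subset S$ be a subvariety.
\begin{enumerate}[(i)]
\item We call $Z$ \emph{weakly special} if $H_Y\neq H_Z$ for every subvariety $Y\supsetneq Z$.
Replacing $H$ by $G$, $G^{AH}$ or $G_\ell$ defines \emph{special}, \emph{absolutely special} and \emph{$\ell$-Galois special} subvarieties, respectively.
\item We call $Z$ \emph{weakly non-factor} if $H_Y=H_Z$ for every subvariety $Y\supset Z$ such that $H_Z$ is normal in $H_Y$.
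\end{enumerate}
\end{mydef}

We reprove the main result of Kreutz (\cite{Kr}, Theorems 0.11 and 2.14).

\begin{thm}[see Theorem \ref{equiv}]\label{main}
Let $Z\subset S$ be weakly non-factor and let $\ell$ be any prime.
If $Z$ is weakly special, special, absolutely special or $\ell$-Galois special, then it has all four properties.
\end{thm}

The proof in \cite{Kr} rests on Schmid's theorem of the fixed part, on Deligne's Principle B, and on André's normality theorem together with an absolute Hodge version of it.
These are theorems about a smooth base, and they are carried over to singular subvarieties through period maps and Hodge varieties, following \cite{KrAbs}.
That proof also passes through the inclusion $G_{\ell,Z}\subset G_Z^{AH}\otimes\Q_\ell$.

None of these results is assumed here.
We observe that the monodromy invariants in a tensor space form a subquotient of the cohomology of a fiber power of the family over $Z$, and that this subquotient is the same at every point of $Z$ (Lemma \ref{fixed}).
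All the Hodge theory that we need then follows by linear algebra, for Hodge and absolute Hodge tensors at once.
In particular, the orthogonal projectors onto the invariants are absolute Hodge, and any group which fixes them normalizes $H_Z$.

Since we allow the cohomology of singular varieties, no reduction to a smooth base is made.
This also avoids the equality $H_Z=H_{Z^{sm}}$ used in \cite{Kr}, which can fail (Example \ref{hecke}).
We take for granted only the general properties of cohomology stated in Section \ref{systems}, Chevalley's theorem on stabilizers of lines, and basic facts on étale fundamental groups.

\subsection*{Relation to earlier work}

The simplification lies in the arrangement, and the individual ideas have earlier sources.
Lifting invariant classes to the total space is Deligne's method (\cite{De68}; \cite{HodgeII}, 4.1).
Over a smooth base it has been applied to absolute Hodge classes (see \cite{CS}), to motivated classes (\cite{An96}, \S5) and to Nori motives (see \cite{Mos}).
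The passage from invariant tensors to normality follows \cite{An92}.
Voisin \cite{Vo} and Urbanik \cite{Ur} used monodromy and the polarization to control the conjugates of Hodge classes.
The $\ell$-adic step is the standard one (\cite{Mo}, 4.3; \cite{Kr}, 1.4), and the final formal deduction is that of (\cite{KOU}, \S2) and \cite{Kr}.

\begin{notations}
Varieties are reduced and quasi-projective over $\C$, and may be singular or reducible.
Subvarieties of $S$ are always closed and irreducible.
An \emph{$S$-variety} is a connected variety $U$ with a morphism to $S$, and we write $\V$ also for its pullback to $U$.
We put $\V^{m,n}=\V^{\otimes m}\otimes(\V^\vee)^{\otimes n}$.
Hodge classes are rational and of type $(0,0)$.
\end{notations}

\section{Cohomology of families and invariant tensors}

In this section we describe the monodromy invariant tensors through the cohomology of a total space, in a way that is compatible with all automorphisms of $\C$.

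\subsection{Systems of realizations}\label{systems}

To keep track of conjugates we use a stripped-down form of the mixed realizations of \cite{Ja} and \cite{Hu}.
Let $A=\C\times\mathbb{A}_f$, with $\mathrm{Aut}(\C)$ acting on the first factor.

\begin{mydef}
A \emph{system} $M$ consists of mixed $\Q$-Hodge structures $M^\sigma$, for $\sigma\in\mathrm{Aut}(\C)$, and $\sigma$-semilinear bijections
$$c_\sigma:M^{\mathrm{id}}\otimes_\Q A\to M^\sigma\otimes_\Q A,\qquad c_{\mathrm{id}}=\mathrm{id}.$$
A morphism of systems is a family of morphisms of mixed Hodge structures commuting with the $c_\sigma$.
A vector $v\in M^{\mathrm{id}}$ is \emph{absolute Hodge} if $c_\sigma(v)$ is a Hodge class of $M^\sigma$ for every $\sigma$.
\end{mydef}

Kernels, cokernels, tensor products and duals are formed for each $\sigma$ separately, so systems form an abelian category.
A system is zero as soon as its underlying vector space $M^{\mathrm{id}}$ is zero.
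Hence a subsystem is determined by its underlying subspace, and a morphism which is injective on underlying spaces is an isomorphism onto a subsystem.
By definition, an endomorphism of $M$ is an absolute Hodge class in $M\otimes M^\vee$.

We use two classical facts.

\begin{enumerate}[(a)]
\item For every variety $X$, the groups $H^j(X^\sigma(\C),\Q)$ form a system $H^j(X)$, functorially in $X$.
The mixed Hodge structures are those of (\cite{HodgeIII}, 8.2).
The map $c_\sigma$ is base change along $\sigma$ in algebraic de Rham and étale cohomology, read through the comparison isomorphisms (\cite{Ha}, IV, Theorem 1.1; \cite{SGA4}, XVI, 4.1).

\item For smooth projective varieties, the cup product, the Künneth isomorphism, the trace and multiplication by an ample class are morphisms of systems, with the usual Tate twists (\cite{De82}, \S1 and 2.1).
The hard Lefschetz theorem and the Hodge-Riemann relations hold.
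\end{enumerate}

Thus each fiber $\V_s^{m,n}$ is a system, whose absolute Hodge classes are those of (\cite{De82}, \S2), with both the de Rham and the étale conditions.
The standard polarization of $\V_s$, built from a relatively ample class and the Lefschetz decomposition, is flat in $s$.
By (b) it gives isomorphisms of systems $\V_s^\vee\cong\V_s(k)$.
It induces on $\T=\V^{m,n}$ a flat polarization, which we regard as a morphism of systems
$$Q_s:\T_s\to\T_s^\vee(-w),\qquad w=(m-n)k.$$
By positivity, $Q_s$ is nondegenerate on every sub-Hodge structure.

\subsection{The invariant part}

Let $U$ be an $S$-variety and $\T=\V^{m,n}$.
Denote by $h:W\to U$ the $(m+n)$-th fiber power of $\mathcal{X}\times_SU$ over $U$.
We include the proof of the next lemma to show that it needs no smoothness of $U$.

\begin{lem}[\cite{De68}]\label{leray}
The map $H^j(W,\Q)\to H^0(U,R^jh_*\Q)$ is surjective for all $j$.
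\end{lem}
\begin{proof}
We show by induction on $r\ge2$ that the differentials $d_r$ of the Leray spectral sequence vanish, so assume $E_r=E_2$.
Let $N$ be the relative dimension and $\eta\in H^2(W,\Q)$ a relatively ample class.
As $d_r$ commutes with $\eta$, the Lefschetz decomposition reduces us to
$$d_r:H^a(U,R^b_{prim}h_*\Q)\to H^{a+r}(U,R^{b-r+1}h_*\Q),\qquad b\le N.$$
The operator $\eta^{N-b+1}$ kills the source.
It is injective on the target, because $\eta^{N-b+r-1}$ is injective there by hard Lefschetz.
Hence $d_r=0$.
\end{proof}

\begin{lem}\label{fixed}
The space $H^0(U,\T)$ underlies a system $I$ such that the evaluation map $e_t:I\to\T_t$ is an injective morphism of systems for every $t\in U(\C)$.
\end{lem}
\begin{proof}
Put $j=(m+n)k$.
The Künneth formula and the isomorphism $\V^\vee\cong\V(k)$ make $\T$ a sub-local system of $R^jh_*\Q(nk)$, with each $\T_t$ a subsystem of $H^j(W_t)(nk)$.
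By (a), restriction to the fiber is a morphism of systems
$$r_t:H^j(W)(nk)\to H^j(W_t)(nk).$$
For a fixed class $x$, the section $t\mapsto r_t(x)$ is flat.
Since $U$ is connected, the conditions $r_t(x)=0$ and $r_t(x)\in\T_t$ do not depend on $t$.
Therefore neither does the system
$$I=r_t^{-1}(\T_t)/\ker r_t.$$
Its underlying space is $H^0(U,\T)$ by Lemma \ref{leray}, and $r_t$ induces $e_t$.
\end{proof}

\begin{prop}\label{tensors}
\leavevmode
\begin{enumerate}[(i)]
\item If one value of a section in $H^0(U,\T)$ is Hodge (resp.\ absolute Hodge), then all its values are.
\item The orthogonal projectors $p_t$ of $\T_t$ onto the monodromy invariants $e_t(I)$ form a global section of $\T\otimes\T^\vee=\V^{m+n,m+n}$ over $U$, all of whose values are absolute Hodge.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Each $e_t$ is an isomorphism onto a subsystem.
So $e_t(\xi)$ is Hodge (resp.\ absolute Hodge) exactly when $\xi\in I$ is, and this condition does not involve $t$.

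(ii) The morphism $e_t^\vee Q_te_t:I\to I^\vee(-w)$ is bijective, as $e_t(I)$ is a sub-Hodge structure.
Hence
$$p_t=e_t\,(e_t^\vee Q_te_t)^{-1}\,e_t^\vee Q_t$$
is an endomorphism of the system $\T_t$.
It is flat in $t$ because $e_t$ and $Q_t$ are.
\end{proof}

\section{Special subvarieties and monodromy}

We now compare each of the three generic groups with the monodromy group and deduce Theorem \ref{main}.

\subsection{The generic groups}

Let $U$ be an $S$-variety with a base point $u$ lying over $s\in S(\C)$.
Write $\Gamma\subset GL(\V_s)$ for the image of $\pi_1(U(\C),u)$ and $\overline{\Gamma}$ for its Zariski closure.
Recall that $\V\otimes\Q_\ell$ comes from an étale local system on $S_K$.

\begin{mydef}[cf.\ \cite{Kr}, \S1]\label{groups}
\leavevmode
\begin{enumerate}[(i)]
\item The group $H_U$ is the identity component of $\overline{\Gamma}$.
\item A tensor in $\V_s^{m,n}$ is \emph{generic Hodge} (resp.\ \emph{generic absolute Hodge}) if, on some connected finite étale cover of $U$, it extends to a section with only Hodge (resp.\ absolute Hodge) values.
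The group $G_U$ (resp.\ $G_U^{AH}$) is the pointwise stabilizer in $GL(\V_s)$ of these tensors, for all $m,n$.
\item Let $L\subset\C$ be a finitely generated extension of $K$ over which $U\to S$ and $u$ are defined.
Take the Zariski closure of the image of $\pi_1^{\et}(U_L,u)$ in $GL(\V_s\otimes\Q_\ell)$.
Its identity component is $G_{\ell,U}$.
\end{enumerate}
\end{mydef}

Enlarging $L$ replaces the image in (iii) by a subgroup of finite index, so $G_{\ell,U}$ does not depend on $L$.
A change of base point transports all four groups along a path.
The groups of two subvarieties $Z\subset Y$ are compared at a common base point in $Z$.

\begin{lem}[cf.\ \cite{An92}]\label{chevalley}
The group $\overline{\Gamma}$ is the pointwise stabilizer of the spaces $(\V_s^{m,n})^\Gamma$, $m,n\ge0$.
\end{lem}
\begin{proof}
Clearly $\overline{\Gamma}$ fixes these spaces pointwise.
By Chevalley's theorem (\cite{De82}, Proposition 3.1(a),(b)), it is the stabilizer of a line $\Q x$ in a finite direct sum of spaces $\V_s^{m,n}$.
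Integral cohomology provides a $\Gamma$-stable lattice in this sum, so $\Gamma$ acts on $x$ by signs.
The components of $x\otimes x$ are therefore $\Gamma$-invariant tensors.
Any element fixing them preserves the line, and so lies in $\overline{\Gamma}$.
\end{proof}

\begin{prop}\label{key}
Let $\mathcal{G}_U$ be one of $G_U$, $G_U^{AH}$, $G_{\ell,U}$.
In the last case we regard $H_U$ as a group over $\Q_\ell$.
\begin{enumerate}[(i)]
\item The group $\mathcal{G}_U$ depends only on the point $s$ and the subgroup $H_U\subset GL(\V_s)$.
\item The group $H_U$ is a normal subgroup of $\mathcal{G}_U$.
\end{enumerate}
\end{prop}
\begin{proof}
First let $\mathcal{G}_U$ be $G_U$ (resp.\ $G_U^{AH}$).
Finite topological covers of $U(\C)$ are algebraic (\cite{SGA1}, XII, 5.1).
So a tensor extends to a section over a finite étale cover exactly when its $\Gamma$-orbit is finite, that is, when $H_U$ fixes it.
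By Proposition \ref{tensors}(i), the tensors defining $\mathcal{G}_U$ are thus the Hodge (resp.\ absolute Hodge) tensors at $s$ fixed by $H_U$.
This proves (i) and the inclusion $H_U\subset\mathcal{G}_U$.
By Proposition \ref{tensors}(ii), the group $\mathcal{G}_U$ commutes with the projectors $p_u$, so it preserves their images $(\V_s^{m,n})^\Gamma$.
By Lemma \ref{chevalley} it normalizes $\overline{\Gamma}$, and hence $H_U$.

Now consider $G_{\ell,U}$.
The point $u$ splits the homotopy exact sequence of the geometrically connected scheme $U_L$ (\cite{SGA1}, IX, 6.1), so that
$$\pi_1^{\et}(U_L,u)=\pi_1^{\et}(U_{\bar L},u)\rtimes\mathrm{Gal}(\bar L/L).$$
The group $\pi_1(U(\C),u)$ has dense image in the first factor, because a connected finite étale cover of $U_{\bar L}$ has a connected space of complex points.
The image of the first factor therefore has Zariski closure $\overline{\Gamma}\otimes\Q_\ell$, and the image of the second factor normalizes it.
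Passing to Zariski closures and identity components gives $G_{\ell,U}=H_U\cdot G_{\ell,\{s\}}$ with $H_U$ normal.
This proves (i) and (ii).
\end{proof}

\subsection{Proof of the comparison theorem}

\begin{thm}\label{equiv}
Let $Z\subset S$ be weakly non-factor, let $\ell$ be a prime, and let $\mathcal{G}$ be one of $G$, $G^{AH}$, $G_\ell$.
Then for every subvariety $Y\supset Z$,
$$\mathcal{G}_Y=\mathcal{G}_Z\iff H_Y=H_Z.$$
In particular, the conditions that $Z$ be weakly special, special, absolutely special or $\ell$-Galois special are equivalent.
\end{thm}
\begin{proof}
If $H_Y=H_Z$, then $\mathcal{G}_Y=\mathcal{G}_Z$ by Proposition \ref{key}(i).
Conversely, suppose $\mathcal{G}_Y=\mathcal{G}_Z$.
By Proposition \ref{key}(ii) this group contains $H_Y$ and normalizes $H_Z$.
So $H_Z$ is normal in $H_Y$, and the two are equal as $Z$ is weakly non-factor.
The last assertion now follows from Definition \ref{special}.
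\end{proof}

Being weakly special does not involve $\ell$.
Hence such a $Z$ is $\ell$-Galois special for one prime if and only if it is so for all primes.

\subsection{Conventions for singular subvarieties}

We have followed \cite{Kr} in using the fundamental group of $Z$ itself, whereas \cite{KOU} uses that of the normalization $Z^{nor}$.
The latter has the same monodromy group as the smooth locus $Z^{sm}$.

\begin{rem}
Theorem \ref{equiv} also holds when all groups are computed on normalizations.
In that convention, the groups of $Z\subset Y$ are compared at base points of $Z^{nor}$ and $Y^{nor}$ over a common point of $Z$, chosen so that $H_{Z^{nor}}\subset H_{Y^{nor}}$.
Proposition \ref{key} applies to the $S$-varieties $Z^{nor}$ and $Y^{nor}$, so the proof above works unchanged for every such choice.
\end{rem}

The two conventions are stated to agree in (\cite{Kr}, Remark 1.11) and (\cite{KrAbs}, Lemma 1.9), but they can differ when $Z$ has several branches at a point.

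\begin{ex}\label{hecke}
Let $B$ be a connected component of the modular curve of full level $4$.
Take $S=B\times B$ with the product of the two universal elliptic curves, and $k=1$.
Let $C\to B$ be the connected cover classifying isogenies $E\to E'$ of degree $17$.
As $17\equiv1\pmod 4$, transporting the level structure to $E'$ defines a finite map $C\to S$.
Let $Z$ be its image.
At the point of $C$ given by an isogeny $\varphi$, the group $H_C\subset SL_2\times SL_2$ is the graph of conjugation by $\varphi$.
In particular $\dim H_{Z^{sm}}=\dim H_C=3$.

The endomorphisms $1+4i$ and $1-4i$ of $E=\C/\mathbb{Z}[i]$ have degree $17$ and are the identity on $E[4]$.
They give two points of $C$ over the same point of $Z$.
Their ratio does not act as a scalar on $H^1(E,\Q)$, so the two graphs are distinct.
Both lie in $H_Z$, whence $\dim H_Z>3$.
\end{ex}

\end{document}
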